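\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\SYT}{\mathrm{SYT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
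\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ch}{SS}

\title[Exotic Robinson--Schensted with several vectors]
{The exotic Robinson--Schensted correspondence with several vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spherical subgroup of $GL(V)$ usually has infinitely many orbits on tuples consisting of a flag and $r$ vectors. We define a Lagrangian substitute for the conormal variety, and obtain from its irreducible components an explicit Robinson--Schensted correspondence for every such subgroup and every $r$. The theorem of Henderson and Trapa is the case of the symplectic group and one vector. When stabilizers of flags are connected, the correspondence gives the cells of a Hecke module of perverse sheaves.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Steinberg \cite{st1,st2}, the \emph{Robinson--Schensted correspondence}
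\begin{equation}
S_N\;\longleftrightarrow\;\coprod_{\lambda\vdash N}\SYT(\lambda)\times\SYT(\lambda)
\end{equation}
compares two labellings of the irreducible components of one variety. Here $\SYT(\lambda)$ is the set of standard tableaux of shape $\lambda$, and the variety is the conormal variety for the action of $G=GL(V)$ on $\cB\times\cB$, where $V=\C^N$ and $\cB=G/B$ is the flag variety. Travkin \cite{travkin} found a \emph{mirabolic} analogue, for the action of $G$ on $V\times\cB\times\cB$.

Henderson and Trapa \cite{ht} treated the action of $K=Sp(V)$ on $V\times\cB$, with $N=2n$. Their main result \cite[Theorem 3.9]{ht} says that when the conormal variety is cut into pieces according to Jordan types, every piece is dense in an irreducible component. It yields the \emph{exotic Robinson--Schensted correspondence}
\begin{equation}\label{hteqn}
K\backslash(V\times\cB)\;\longleftrightarrow\;\coprod_{(\mu;\nu)\in\cQ'_{2n}}\SYT(\mu+\nu),
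\end{equation}
where $\cQ'_{2n}$ is the set of bipartitions of $2n$ with $\sum(-1)^i\mu_i=\sum(-1)^i\nu_i$. They conjectured that \eqref{hteqn} describes the cells of the associated Hecke module.

Their proof ends by comparing the number of pieces with the number of orbits. Finiteness of the set of orbits is also the starting point of the later variants due to Fresse and Nishiyama \cite{fn} and to Nguyen \cite{nguyen}. (The correspondence of \cite{nrs}, which has the same name as \eqref{hteqn}, concerns a different variety.) For $K$, finiteness is lost when a second vector is added. On the other hand, Shoji \cite{shoji} has shown that the exotic Springer correspondence survives with any number of vectors. We show here that the theorem of Henderson and Trapa does too, and that $K$ can be replaced by any spherical subgroup.

Let $H\subseteq G$ be a closed connected subgroup, with Lie algebra $\fh$. A point of $T^*(V^r\times\cB)$ consists of vectors $v_1,\dots,v_r$, covectors $u_1,\dots,u_r$, a flag, and a nilpotent endomorphism $x$ preserving the flag. Let $Y_r$ be the subvariety on which all the endomorphisms
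\[
x_k=x+v_{k+1}u_{k+1}+\cdots+v_ru_r\qquad(0\leq k\leq r)
\]
are nilpotent and $x_0\in\fh^\perp$. The definition is modelled on the nilfibre of the Gelfand--Zeitlin system of Kostant and Wallach (see \cite{ce}). Whenever $H$ has finitely many orbits on $V^r\times\cB$, the variety $Y_r$ is the whole conormal variety.

We prove that $Y_r$ is Lagrangian exactly when $H$ is spherical. In that case its irreducible components have two labellings, and we obtain a bijection
\begin{equation}\label{maineqn}
R_r\;\longleftrightarrow\;\coprod_{(C;\ \lambda^0\supseteq\theta^1\subseteq\lambda^1\supseteq\cdots\supseteq\theta^r\subseteq\lambda^r)}\SYT(\lambda^r).
\end{equation}
On the left is an explicit set of sequences $(\cO,I_1,\dots,I_r)$, where $\cO$ is an $H$-orbit in $\cB$ and the $I_k\subseteq\{1,\dots,N\}$ record relative positions. On the right, the $\lambda^k$ are partitions of $N$, every inclusion is by a horizontal strip, and $C$ is an irreducible component of the set of nilpotent elements of type $\lambda^0$ in $\fh^\perp$.

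The left-hand side of \eqref{maineqn} is constructed in Section 2. Section 3 contains the extension of \cite[Theorem 3.9]{ht}, which is Theorem \ref{mainthm}. There we also compute \eqref{maineqn} from the case $r=0$ by jeu de taquin and column insertion (Theorem \ref{algthm}). Both sections build on Travkin's analysis of nilpotent matrices differing in rank one. For one vector, the filtration by $\dim\C[x]v$ and its relation to adding and removing horizontal strips are studied in \cite{nguyen}.

In Section 4 we assume that stabilizers of flags in $H$ are connected, as they are for $K$. Convolution produces a finite set of simple perverse sheaves on $V^r\times\cB$. We prove that it is in natural bijection with the set of components of $Y_r$, that its cells are the terms of the disjoint union in \eqref{maineqn}, and that the cell modules are irreducible (Theorem \ref{cellthm}).

\section{A Lagrangian subvariety of $T^*(V^r\times G/B)$}

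Keep the notation above, and put $X_r=V^r\times\cB$ and $[j]=\{1,\dots,j\}$. The trace form identifies $\fg=\Lie(G)$ with its dual, and $T^*\cB$ with the set of pairs $(V_\bullet,x)$ such that $V_\bullet$ lies in the Springer fibre $\cB_x=\{V_\bullet\mid xV_i\subseteq V_{i-1}\text{ for all }i\}$. For $v\in V$ and $u\in V^*$, we write $vu$ for the endomorphism $w\mapsto u(w)v$. The moment map of $G$ on $T^*X_r$ is then $x_0$. Define
\begin{align*}
Z_r&=\{(v_1,u_1,\dots,v_r,u_r,x)\mid x_0\in\fh^\perp,\ x_0,\dots,x_r\text{ are nilpotent}\},\\
Y_r&=\{(z,V_\bullet)\in Z_r\times\cB\mid V_\bullet\in\cB_x\}\subseteq T^*X_r,
\end{align*}
and let $\pi:Y_r\to Z_r$ be the projection.

\begin{prop}\label{finiteprop}
If $H$, or more generally $\widehat H=H\times(\C^\times)^r$, has finitely many orbits on $X_r$, then $Y_r$ is the union of the conormal bundles of these orbits.
\end{prop}
\begin{proof}
The torus scales the vectors. If there are finitely many $H$-orbits, it preserves each of them, so we need only treat $\widehat H$. Its conormal variety is given by $x_0\in\fh^\perp$ and $u_k(v_k)=0$ for all $k$. Taking traces, we see that this contains $Y_r$.

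Conversely, the function $f=\tr(x_k^m)$ is $\widehat H$-invariant. Its Hamiltonian vector field therefore preserves the moment map, and is tangent to each component of the conormal variety. These components are Lagrangian, so $f$ is constant on each. They are also conical, so $f$ vanishes on them for all $m\geq1$. Hence $x_k$ is nilpotent.
\end{proof}

\begin{rmk}
For $H=K$ and $r\geq2$ the full conormal variety is irreducible, so one has to pass to a subvariety. Indeed, $K$ has finitely many orbits on $X_1$ and $\dim K=\dim X_1$. Hence the pairs $(\eta,p)$ with $p\in X_r$ and $0\neq\eta\in\Lie(K_p)$ form a variety of dimension at most $\dim X_1+(r-1)(N-1)<\dim X_r$. So the part of the conormal variety over points with infinite stabilizer has dimension less than $2\dim X_r-\dim K$, and contains no component. The rest is a vector bundle over an open subset of $X_r$.
\end{rmk}

\begin{lem}\label{linlem}
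Let $x'$ be nilpotent, $v\in V$ and $W=\C[x']v$. Choose a decomposition $V=W\oplus Q$, and write $x'=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$.
\begin{enumerate}
\item The endomorphism $x'-vu$ is nilpotent if and only if $u\in W^\perp=Q^*$. In that case it agrees with $x'$ on $W$ and on $V/W$.
\item For $\phi\in\Hom(Q,W)$ put $g_\phi=\left(\begin{smallmatrix}1&\phi\\0&1\end{smallmatrix}\right)$. Then for $u\in Q^*$,
\[
g_\phi^{-1}(x'-vu)g_\phi=\begin{pmatrix}a&b+L(\phi,u)\\0&d\end{pmatrix},\qquad L(\phi,u)=a\phi-\phi d-vu,
\]
and the linear map $L:\Hom(Q,W)\times Q^*\to\Hom(Q,W)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the identity
\[
\det(t-x'+vu)=t^N\Bigl(1+\sum_{m\geq0}u(x'^mv)\,t^{-m-1}\Bigr).
\]
The formula in (2) is a matrix multiplication. If $\psi\in\Hom(W,Q)$ is orthogonal to the image of $L$, then $\psi a=d\psi$ and $\psi v=0$. Since $v$ is cyclic for $a$, this forces $\psi=0$.
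\end{proof}

We now remove the last vector. At a point of $Y_r$ with $r\geq1$, put $W=\C[x_r]v_r=\C[x_{r-1}]v_r$. The \emph{jump set} of the point is
\[
I=\{i\in[N]\mid W\cap V_i\neq W\cap V_{i-1}\}.
\]
Let $Y_r^I$ be the locally closed set of points with jump set $I$, and let $j=|I|=\dim W$. The subspaces $W\cap V_i$ and $W+V_i$ together form a complete flag $V'_\bullet$ with $V'_j=W$. By Lemma \ref{linlem}(1), it is preserved by $x_{r-1}$. Forgetting $v_r,u_r$ and replacing $(V_\bullet,x_r)$ by $(V'_\bullet,x_{r-1})$ gives a morphism
\[
\rho_I:Y_r^I\to U_j,
\]
where $U_j\subseteq Y_{r-1}$ is the open set on which $x_{r-1}|_{V'_j}$ is regular nilpotent (and $U_0=Y_{r-1}$).

\begin{prop}\label{rhoprop}
The morphism $\rho_I$ is smooth and surjective, with irreducible fibres of dimension $N$.
\end{prop}
\begin{proof}
Locally on $U_j$, choose a basis adapted to $V'_\bullet$. Name its first $j$ vectors $e_i$ for $i\in I$, and the others $e_i$ for $i\notin I$, in increasing order of $i$ in both cases. They span $W=V'_j$ and a complement $Q$ respectively. Let $F_\bullet$ be the flag of the ordered basis $e_1,\dots,e_N$. Let $\fm_I\subseteq\Hom(Q,W)$ consist of the maps which are upper triangular in that basis.

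The flags which have jump set $I$ relative to $W$ and give rise to $V'_\bullet$ are the flags $g_\phi F_\bullet$, with $\phi$ determined modulo $\fm_I$. By Lemma \ref{linlem}, a point of the fibre of $\rho_I$ is therefore a cyclic vector $v$ of $W$, together with a solution $(\phi\bmod\fm_I,u)$ of
\begin{equation}\label{fibreeqn}
b+L(\phi,u)\in\fm_I.
\end{equation}
The cyclic vectors form the set $V'_j\setminus V'_{j-1}$, or $\{0\}$ if $j=0$. As $L$ is surjective, the solutions form an affine-space bundle of rank $N-j$ over the bundle of cyclic vectors.
\end{proof}

Surjectivity of $L$ also shows that the left-hand side of \eqref{fibreeqn} takes every value in $\fm_I$, for each cyclic $v$. We will use this several times.

For $1\leq i<N$, let $p_i:X_r\to X_{r,i}$ be the $\mathbb P^1$-bundle which forgets $V_i$. The equation $xV_{i+1}\subseteq V_{i-1}$ defines a smooth divisor $D_i\subset T^*X_r$, which is a $\mathbb P^1$-bundle $\varpi_i:D_i\to T^*X_{r,i}$. We call its fibres \emph{$i$-lines}; only $V_i$ varies along them. They are the characteristic curves of $D_i$, so a closed Lagrangian subvariety contained in $D_i$ is a union of $i$-lines. For a component $\Lambda$ of $Y_r$, put
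\[
\Des(\Lambda)=\{i\mid\Lambda\subseteq D_i\}.
\]
Since $U_j$ is the complement of $D_1\cup\dots\cup D_{j-1}$ in $Y_{r-1}$, a component $\Lambda'$ of $Y_{r-1}$ meets $U_j$ exactly when $\Des(\Lambda')\cap[j-1]=\emptyset$. In that case, for $|I|=j$, define
\[
\Lambda(I,\Lambda')=\overline{\rho_I^{-1}(\Lambda'\cap U_j)}.
\]

Recall that $H$ is \emph{spherical} if it has a dense orbit in $\cB$, or equivalently finitely many orbits \cite{brion,vinberg}. For an orbit $\cO$, let $\Des(\cO)$ be the descent set of the closure of its conormal bundle. It consists of the $i$ for which $\overline\cO$ is a union of fibres of $p_i$. For $I\subseteq[N]$ and $\Delta\subseteq[N-1]$, put
\[
I\star\Delta=\bigl\{i\in[N-1]\setminus I\ \big|\ i+1\in I\ \text{ or }\ i+|I\setminus[i]|\in\Delta\bigr\}.
\]
Let $R_r$ be the set of sequences $(\cO,I_1,\dots,I_r)$ such that the sets $\Delta_0=\Des(\cO)$ and $\Delta_k=I_k\star\Delta_{k-1}$ satisfy $\Delta_{k-1}\cap[\,|I_k|-1]=\emptyset$ for $1\leq k\leq r$.

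\begin{prop}\label{firstprop}
If $H$ is spherical, then $Y_r$ is a conical Lagrangian subvariety of $T^*X_r$. For $r\geq1$ its irreducible components are the distinct varieties $\Lambda(I,\Lambda')$, and
\[
\Des(\Lambda(I,\Lambda'))=I\star\Des(\Lambda').
\]
Thus the components are in bijection with $R_r$. If $H$ is not spherical, then $\dim Y_r>\dim X_r$.
\end{prop}
\begin{proof}
Suppose $H$ is spherical. The components of $Y_0$ are the closures of the conormal bundles of the orbits. By induction and Proposition \ref{rhoprop}, the $\Lambda(I,\Lambda')$ are distinct, irreducible of dimension $\dim X_r$, and cover $Y_r$.

Let $\alpha_r$ be the Liouville form of $T^*X_r$. Consider the map
\[
Y_r^I\to T^*(V\times\cB\times\cB)
\]
given by $(v_r,u_r,V_\bullet,x_r,V'_\bullet,-x_{r-1})$. It pulls the Liouville form back to $\alpha_r-\rho_I^*\alpha_{r-1}$. Its image lies in the conormal variety for $G$, which is Lagrangian because $G$ has finitely many orbits on $V\times\cB\times\cB$ \cite[Lemma 2]{travkin}. So $\alpha_r=\rho_I^*\alpha_{r-1}$ on $Y_r^I$, and this vanishes by induction.

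For the descent set, look at the $(i,i+1)$ entry of $x_r$ in the basis $g_\phi e_1,\dots,g_\phi e_N$. If $i,i+1\in I$, it is nonzero because $a$ is regular. If only $i$ lies in $I$, it is an entry of \eqref{fibreeqn} and can be arbitrary. If only $i+1$ lies in $I$, it is zero. If neither does, it is the $(m,m+1)$ entry of $x_{r-1}$ in the basis adapted to $V'_\bullet$, where $m=i+|I\setminus[i]|$.

Finally, if $H$ has no dense orbit in $\cB$, then $Y_0$ contains a vector bundle of positive rank over an open subset of $\cB$. Setting all $u_k=0$ embeds $V^r\times Y_0$ in $Y_r$, so $\dim Y_r>\dim X_r$.
\end{proof}

\section{The correspondence}

From now on $H$ is spherical. Let $\cO_\lambda\subset\fg$ be the nilpotent orbit of Jordan type $\lambda$, and put $n(\lambda)=\sum(i-1)\lambda_i$. The centralizer of $x\in\cO_\lambda$ is connected, of dimension $N+2n(\lambda)$. For $T\in\SYT(\lambda)$, let $\cB_x^T$ be the set of $V_\bullet\in\cB_x$ such that the type of each $x|_{V_i}$ is the shape formed by the entries $1,\dots,i$ of $T$. It is irreducible of dimension $n(\lambda)$ \cite{spaltenstein,st1}.

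The first step is a standard use of the fact that all nilpotent orbits of $G$ are Richardson. For the upper bound in a more general setting, see \cite[Section 2]{fgt}.

\begin{prop}\label{baseprop}
Every irreducible component of $\fh^\perp\cap\cO_\lambda$ has dimension $\dim\cB-n(\lambda)$.
\end{prop}
\begin{proof}
Let $P$ be a parabolic subgroup whose block sizes are the column lengths of $\lambda$. The moment map $T^*(G/P)\to\overline{\cO_\lambda}$ is an isomorphism over $\cO_\lambda$. So $\fh^\perp\cap\cO_\lambda$ is isomorphic to an open subset of the conormal variety for $H$ acting on $G/P$. That variety has pure dimension $\dim G/P=\dim\cB-n(\lambda)$.
\end{proof}

We also need the $G$-orbits of pairs $(v,x)$ with $x$ nilpotent, from \cite[Section 2]{ah} and \cite[Section 2]{travkin}. Such an orbit $\cO_{\lambda,\theta}$ is determined by the type $\lambda$ of $x$ and the type $\theta$ of $x$ on $V/\C[x]v$. The pairs that occur are those for which $\lambda/\theta$ is a horizontal strip. The corresponding bipartition $(\mu;\nu)$ is given by
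\begin{equation}\label{bipeqn}
\lambda_i=\mu_i+\nu_i,\qquad\theta_i=\mu_{i+1}+\nu_i.
\end{equation}
The fibres of $\cO_{\lambda,\theta}\to\cO_\lambda$ are irreducible of dimension $|\mu|=j+n(\lambda)-n(\theta)$, where $j=N-|\theta|$. Hence stabilizers of points of $\cO_{\lambda,\theta}$ have dimension $N-j+n(\lambda)+n(\theta)$.

The next statement is equivalent to one in \cite[Section 3.3]{travkin}. We include a direct proof.

\begin{prop}\label{stepprop}
Let $\lambda,\lambda'$ be partitions of $N$ such that $\lambda/\theta$ and $\lambda'/\theta$ are horizontal strips, and let $x'\in\cO_{\lambda'}$. Then
\[
\{(v,u)\mid(v,x')\in\cO_{\lambda',\theta},\ x'-vu\in\cO_\lambda\}
\]
is nonempty and irreducible, of dimension $N+n(\lambda')-n(\lambda)$.
\end{prop}
\begin{proof}
The possible $v$ form one orbit of the centralizer of $x'$, of dimension $j+n(\lambda')-n(\theta)$. Fix one of them, use the notation of Lemma \ref{linlem}, and put
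\[
\Omega=\bigl\{c\in\Hom(Q,W)\ \big|\ \left(\begin{smallmatrix}a&c\\0&d\end{smallmatrix}\right)\in\cO_\lambda\bigr\}.
\]
Each of these matrices, paired with $v$, lies in $\cO_{\lambda,\theta}$. Every point of $\cO_{\lambda,\theta}$ is conjugate to such a pair, so $\Omega\neq\emptyset$.

An element of $G$ carrying one such pair to another is the identity on $W$ and commutes with $d$ on $V/W$. These two conditions define a connected group of dimension $j(N-j)+(N-j)+2n(\theta)$, which therefore acts transitively on $\Omega$ with the same stabilizers as $G$ has on the pairs. So $\Omega$ is irreducible, of codimension $n(\lambda)-n(\theta)$ in $\Hom(Q,W)$.

By Lemma \ref{linlem}, the inverse image of $\Omega$ under the affine surjection $b+L$ is $\Hom(Q,W)\times\{u\mid x'-vu\in\cO_\lambda\}$. Thus the possible $u$ form a nonempty irreducible variety of dimension $N-j+n(\theta)-n(\lambda)$. Adding the two dimensions gives the result.
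\end{proof}

A \emph{path} of length $r$ is a sequence
\[
\gamma=(C;\ \lambda^0\supseteq\theta^1\subseteq\lambda^1\supseteq\cdots\supseteq\theta^r\subseteq\lambda^r)
\]
in which each $\lambda^k$ is a partition of $N$, each $\lambda^{k-1}/\theta^k$ and $\lambda^k/\theta^k$ is a horizontal strip (possibly empty), and $C$ is an irreducible component of $\fh^\perp\cap\cO_{\lambda^0}$. For such a path and $T\in\SYT(\lambda^r)$, define
\begin{align*}
Z^\gamma&=\{z\in Z_r\mid x_0\in C,\ (v_k,x_k)\in\cO_{\lambda^k,\theta^k}\text{ for }1\leq k\leq r\},\\
Y^{\gamma,T}&=\{(z,V_\bullet)\in Y_r\mid z\in Z^\gamma,\ V_\bullet\in\cB_x^T\}.
\end{align*}

\begin{thm}\label{mainthm}
Let $H$ be any spherical subgroup of $GL(V)$, and let $r\geq0$. For every path $\gamma$ of length $r$ and every $T\in\SYT(\lambda^r)$, the variety $Y^{\gamma,T}$ is nonempty and irreducible of dimension $rN+\binom N2$. The closures $\Lambda^{\gamma,T}=\overline{Y^{\gamma,T}}$ are distinct, and are all the irreducible components of $Y_r$.
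\end{thm}
\begin{proof}
By Lemma \ref{linlem}(1), $x_{k-1}$ and $x_k$ induce the same endomorphism of $V/\C[x_k]v_k$. So the locally closed sets $Y^{\gamma,T}$ cover $Y_r$.

Let $\gamma'$ be $\gamma$ with its last step removed. The map $Z^\gamma\to Z^{\gamma'}$ is the pull-back of a $G$-homogeneous bundle over $\cO_{\lambda^{r-1}}$, whose fibre is described by Proposition \ref{stepprop}. Starting from Proposition \ref{baseprop}, we find by induction that $Z^\gamma$ is irreducible, maps onto $C$, and satisfies
\begin{equation}\label{zdimeqn}
\dim Z^\gamma=\dim X_r-n(\lambda^r).
\end{equation}
In the same way, $Y^{\gamma,T}\to Z^\gamma$ is a bundle with fibre $\cB_x^T$. So $Y^{\gamma,T}$ is irreducible of dimension $\dim X_r$.

If two of these sets have the same closure, they intersect, so their partitions and tableaux agree. Their images under $x_0$ have the same closure, so the components $C$ agree as well.
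\end{proof}

Proposition \ref{firstprop} and Theorem \ref{mainthm} give the bijection \eqref{maineqn}. It is computed one vector at a time by the following rule.

\begin{thm}\label{algthm}
Let $I=\{i_1<\dots<i_j\}$, and let $\Lambda'=\Lambda^{\gamma',T'}$ be a component of $Y_{r-1}$. Then $\Lambda(I,\Lambda')$ is defined if and only if $1,\dots,j$ lie in the first row of $T'$. In that case it equals $\Lambda^{\gamma,T}$, where $\gamma$ and $T$ are obtained as follows.
\begin{enumerate}
\item Delete $1,\dots,j$ from $T'$, and rectify by jeu de taquin.
\item Replace the entries $j+1,\dots,N$ by the elements of $[N]\setminus I$, preserving their order. Call the resulting tableau $S$.
\item Column-insert $i_j,\dots,i_1$ into $S$, in this order, to get $T$.
\item Extend $\gamma'$ by the shape $\theta^r$ of $S$ and the shape $\lambda^r$ of $T$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion follows from the definitions of $U_j$ and $Y^{\gamma',T'}$.

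Let $\fn^T$ be the set of strictly upper triangular matrices for which the coordinate flag has tableau $T$. For a permutation $\sigma$, written as a word, let $\fn_\sigma$ be spanned by the matrix units $E_{pq}$ such that $p<q$ and $p$ precedes $q$ in $\sigma$. Steinberg's theorem \cite{st1,st2} says that $B\cdot\fn_\sigma$ and $\fn^{P(\sigma)}$ have the same closure, where $B$ is upper triangular and $P(\sigma)$ is the insertion tableau. We use it for matrices indexed by any ordered set.

Choose $\sigma'$ with $P(\sigma')=T'$. Let $\tau$ be its subword of letters greater than $j$, relabelled as in (2), and let $\sigma=i_1\cdots i_j\tau$. Then $P(\tau)=S$ and $P(\sigma)=T$, by the basic properties of Knuth equivalence \cite[Chapters 2, 3 and Appendix A]{fulton}. Passing to the lower right block $d$ maps $B\cdot\fn_{\sigma'}$ onto $B_Q\cdot\fn_\tau$, where $B_Q$ is the upper triangular group of $Q$. Hence the blocks $d$ of the elements of $\fn^{T'}$ form a dense subset $\Sigma$ of $\overline{\fn^S}$.

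The matrices of $x_{r-1}$ at points of $Y^{\gamma',T'}$, in bases adapted to the flag, are exactly the elements of $\fn^{T'}$. Now consider the matrices of $x_r$ at points of $\rho_I^{-1}(Y^{\gamma',T'})$, in bases adapted to both $V_\bullet$ and $W$. By the proof of Proposition \ref{rhoprop}, they are exactly the matrices $\left(\begin{smallmatrix}a&c\\0&d\end{smallmatrix}\right)$ with $a$ upper triangular and regular nilpotent, $c\in\fm_I$, and $d\in\Sigma$. These form a dense subset of the closure of $B_Q\cdot\fn_\sigma$.

Jordan types are determined by ranks of powers, and the generic value of a rank on an irreducible variety is its maximum. So at a general point of $\Lambda(I,\Lambda')$ the flag has tableau $P(\sigma)=T$, and the type of $d$ is the shape of $S$.
\end{proof}

We now specialize to $H=K$ and $N=2n$. Then $\fh^\perp\cap\cO_\lambda$ is a single $K$-orbit if all columns of $\lambda$ have even length, and is empty otherwise (see \cite[Section 6]{ah}). So $C$ can be omitted from a path. The case $r=0$ of \eqref{maineqn} is Garfinkle's bijection \cite[Theorem 5.6]{trapa}, and Theorem \ref{algthm} makes \eqref{maineqn} combinatorial for all $r$.

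\begin{rmk}
Take $r=1$. The partition $\lambda^0$ must be obtained from $\theta=\theta^1$ by adding a box to each column of odd length. So a path amounts to a horizontal strip $\lambda/\theta$ of size $\theta_1-\theta_2+\theta_3-\cdots$, with $|\lambda|=2n$. Under \eqref{bipeqn}, this condition says that $(\mu;\nu)\in\cQ'_{2n}$. By Proposition \ref{finiteprop}, Theorem \ref{mainthm} reduces in this case to \cite[Theorem 3.9]{ht}.
\end{rmk}

For general $r$, the number of components is a value of a partition function for the root system $D_{2n+r}$.

\begin{cor}
Let $H=K$, and let $\epsilon_1,\dots,\epsilon_{2n},\delta_1,\dots,\delta_r$ be linearly independent. The number of components of $Y_r$ is the number of ways to write $\epsilon_1+\dots+\epsilon_{2n}$ as a nonnegative integer combination of the vectors
\[
\epsilon_i+\epsilon_{i'}\ \ (i<i'),\qquad\epsilon_i\pm\delta_k,\qquad\delta_l\pm\delta_k\ \ (k<l).
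\]
\end{cor}
\begin{proof}
By Littlewood's identity, the sum of the Schur functions $s_\lambda(t_1,t_2,\dots)$ over all $\lambda$ with even columns is $\Phi=\prod_{i<i'}(1-t_it_{i'})^{-1}$. For a symmetric function $f$, let $Af$ be the constant term in $z$ of $f(z,t_1,t_2,\dots)\prod_i(1-t_i/z)^{-1}$. By the branching and Pieri rules, $A$ removes a horizontal strip and then adds one of the same size, in all possible ways. So the number of components is the coefficient of $t_1\cdots t_{2n}$ in $A^r\Phi$. By induction, $A^r\Phi$ is the constant term in $z_1,\dots,z_r$ of
\[
\Phi\cdot\prod_{i,k}\frac1{(1-t_iz_k)(1-t_i/z_k)}\cdot\prod_{k<l}\frac1{(1-z_lz_k)(1-z_l/z_k)},
\]
with every factor expanded as a geometric series.
\end{proof}

\begin{exam}
For $n=2$ and $r=0,1,2$ there are $3$, $21$ and $178$ components. Write tableaux row by row, start from $12/34$, and take $I_1=\{1,3\}$ and $I_2=\{2,4\}$. The first step gives $S=24$ and $T=124/3$. The second gives $S=13$ and $T=13/24$. The path is
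\[
(2,2)\supseteq(2)\subseteq(3,1)\supseteq(2)\subseteq(2,2).
\]
For $n=1$ and $r=2$, the whole correspondence is shown in Table \ref{table}, together with the image of each component in $X_2$. Here $\lambda^0=(1^2)$, and $T$ is determined by its shape.
\end{exam}

\begin{table}
\[
\begin{array}{|c|c|l||c|c|c|c|}
\hline
I_1&I_2&\text{image in }X_2&\theta^1&\lambda^1&\theta^2&\lambda^2\\
\hline
\emptyset&\emptyset&v_1=v_2=0&1^2&1^2&1^2&1^2\\
\emptyset&\{1\}&v_1=0,\ v_2\in V_1&1^2&1^2&1&2\\
\emptyset&\{2\}&v_1=0&1^2&1^2&1&1^2\\
\{1\}&\emptyset&v_1\in V_1,\ v_2=0&1&2&2&2\\
\{1\}&\{1\}&v_1,v_2\in V_1&1&2&1&2\\
\{1\}&\{2\}&v_1\wedge v_2=0&1&2&1&1^2\\
\{1\}&\{1,2\}&v_1\in V_1&1&2&\emptyset&2\\
\{2\}&\emptyset&v_2=0&1&1^2&1^2&1^2\\
\{2\}&\{1\}&v_2\in V_1&1&1^2&1&2\\
\{2\}&\{2\}&X_2&1&1^2&1&1^2\\
\hline
\end{array}
\]
\caption{The correspondence for $Sp_2$ and two vectors.}\label{table}
\end{table}

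We return to a general spherical $H$ and record how the components meet the $i$-lines. As usual, $\Des(T)$ is the set of $i$ such that $i+1$ lies in a lower row of $T$ than $i$. Write $s_iT$ for the result of exchanging these two entries.

\begin{lem}\label{deslem}
We have $\Des(\Lambda^{\gamma,T})=\Des(T)$. If $i\in\Des(T)$ and $s_iT$ is standard, then the $i$-line through any point of $Y^{\gamma,T}$ meets $Y^{\gamma,s_iT}$.
\end{lem}
\begin{proof}
For $V_\bullet\in\cB_x^T$, the column $c_m$ containing $m$ is the least $c$ with $V_m\cap\ker x^c\not\subseteq V_{m-1}$. Also $i\in\Des(T)$ if and only if $c_{i+1}\leq c_i$. In that case choose $w\in V_{i+1}\setminus V_i$ killed by $x^{c_{i+1}}$. Then $xw\in V_i\cap\ker x^{c_i-1}\subseteq V_{i-1}$. Thus $Y^{\gamma,T}\subseteq D_i$.

On any $i$-line in $Y_r$, the kernels of the powers of $x$ induce a filtration of the plane $V_{i+1}/V_{i-1}$, with jumps at $c\leq c'$ say. Along the line $(c_i,c_{i+1})=(c',c)$, except that when $c<c'$ there is one point at which it is $(c,c')$. This proves the last assertion. Finally, if $\Lambda^{\gamma,T}\subseteq D_i$, then $\Lambda^{\gamma,T}$ is a union of $i$-lines. Its open subset $Y^{\gamma,T}$ contains a general point of one of them, so $c_{i+1}\leq c_i$.
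\end{proof}

\section{Cells}

In this section $H$ is spherical and \emph{the stabilizer in $H$ of every flag is connected}. This holds for $Sp(V)$, for $GL_p\times GL_{N-p}$, and for parabolic subgroups.

We use two kinds of functors on complexes of sheaves. The first is $\Theta_i=p_i^*p_{i*}[1]$, on $X_r$. The second is $E_j$, for $0\leq j\leq N$. It pulls a complex on $X_{r-1}$ back to the vector bundle $\{v_r\in V_j\}\subseteq X_r$, shifts by $j$, and extends by zero. It preserves simple perverse sheaves.

Let $\cS_0$ be the set of intersection cohomology complexes of $H$-orbit closures in $\cB$. For $r\geq1$, let $\cS_r$ be the set of isomorphism classes of simple perverse sheaves which occur, up to shift, in one of the complexes
\[
\Theta_{i_1}\cdots\Theta_{i_m}E_j\cF\qquad(m\geq0,\ \cF\in\cS_{r-1}).
\]
These complexes are $H$-equivariant, and semisimple by the decomposition theorem. Any product of the $\Theta_i$ is a sum of shifts of the $N!$ convolution functors attached to Schubert varieties, so $\cS_r$ is finite. The free $\Z[\sv,\sv^{-1}]$-module $M_r$ with basis $\cS_r$ is a module for the Hecke algebra of $S_N$. Here $\sv$ is the shift, and the Kazhdan--Lusztig generators act by the $\Theta_i$. Setting $\sv=-1$ gives the Grothendieck group, on which $s_i=1+\Theta_i$ defines an action of $S_N$.

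For $\cG\in\cS_r$, let $\Des(\cG)$ be the set of $i$ such that $\cG$ is a shifted pull-back along $p_i$. If $i\in\Des(\cG)$, then $\Theta_i\cG=\cG[1]\oplus\cG[-1]$. Otherwise $\Theta_i\cG$ is perverse \cite[4.2.6]{bbd}, and all its summands have $i$ as a descent. Two elements of $\cS_r$ lie in the same \emph{cell} if each occurs in a product of the $\Theta_i$ applied to the other. Each cell is a basis of a subquotient of $M_r$, its \emph{cell module}.

For $J\subseteq[N-1]$, let $k_{\lambda,J}$ be the number of $T\in\SYT(\lambda)$ with $J\subseteq\Des(T)$. This is a Kostka number for the transpose of $\lambda$. Let $T_\lambda$ be the tableau filled column by column. For $J=\Des(T_\lambda)$ we have
\begin{equation}\label{kostkaeqn}
k_{\lambda,J}=1,\qquad k_{\kappa,J}=0\ \text{ unless }\kappa\leq\lambda\text{ in dominance order}.
\end{equation}
In particular the functions $J\mapsto k_{\lambda,J}$ are linearly independent.

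When there are infinitely many orbits, equivariance gives no bound on the size of $\cS_r$. We obtain one from the representation theory of $GL_N(\F_q)$.

\begin{prop}\label{upperprop}
We have $|\cS_r|\leq|R_r|$.
\end{prop}
\begin{proof}
Regard the elements of $\cS_r$ as simple $B$-equivariant perverse sheaves on $\widetilde X=G/H\times V^r$. In this picture $\Theta_i$ is averaging from $B$ to a minimal parabolic subgroup, and $E_j$ is the external product with the shifted constant sheaf on the $B$-stable subspace of dimension $j$.

These finitely many sheaves are of geometric origin. By \cite[Section 6]{bbd} we may pass to $\ell$-adic sheaves over $\overline{\F}_p$, for a suitable large $p$, without changing $|\cS_r|$, the numbers of $H$-orbits on partial flag varieties, or the connectedness of stabilizers. Choose $q$ so that $H$, these orbits and the sheaves are defined over $\F_q$. Normalize the sheaves to be pure of weight $0$, and identify $\overline{\mathbb Q}_\ell$ with $\C$. The Gram matrix of their trace functions over $\F_{q^m}$ tends to the identity as $m\to\infty$ \cite[Theorem 1.7.2]{katz}. Enlarging $q$, we may assume that the trace functions $f_\cG$ on $\widetilde X(\F_q)$ are linearly independent. They are $B(\F_q)$-invariant.

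Let $e$ be the central idempotent of $\C[G(\F_q)]$ which projects onto the unipotent representations. Define representations of $G(\F_q)$ by
\[
\Pi_0=e\,\C[(G/H)(\F_q)],\qquad\Pi_k=e\,(\Pi_{k-1}\otimes\C[\F_q^N]).
\]
We will show that every $f_\cG$ lies in $\Pi_r$, and that $\dim\Pi_r^{B(\F_q)}=|R_r|$.

For $0\leq k\leq r$, let $m_k:G\times\widetilde X\to\widetilde X$ be the action on $G/H$ and the first $k$ vectors only. For a complex $\cA$ on $G$, put $\cA*_k\cG=m_{k!}(\cA\boxtimes\cG)$. Take $\cA$ to be induced from a nontrivial Kummer local system $\mathcal L$ on the Cartan torus. That is, $\cA$ is the direct image of the pull-back of $\mathcal L$ to the variety of pairs $(h,B')$, where $B'$ is a Borel subgroup containing $h$. We claim that
\begin{equation}\label{vaneqn}
\cA*_k\cG=0\qquad\text{for all }\cG\in\cS_r\text{ and }0\leq k\leq r.
\end{equation}
A nonempty intersection $gB\cap B'$ is a coset of $B\cap B'$, and maps onto the torus $B'/[B',B']$ with affine spaces as fibres. Its compactly supported cohomology with coefficients in $\mathcal L$ is therefore zero. So the direct image of $\cA$ with compact supports under $G\to G/B$ vanishes. As $\cG$ is $B$-equivariant, the projection formula gives \eqref{vaneqn} for $k=r$. For $k<r$, the functor $\cA*_k$ commutes with $E_j$. It also commutes with $\Theta_i$, since $\cA$ and $m_k$ are equivariant when $G$ acts on itself by conjugation and on $\widetilde X$ diagonally. Vanishing passes to direct summands, so \eqref{vaneqn} follows by induction on $r$.

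For $q$ large, every Deligne--Lusztig character attached to a nontrivial character of a torus is, up to sign, the trace function of such an $\cA$ \cite{lusztig}. Every non-unipotent irreducible character occurs in one of these \cite[Corollary 7.7]{dl}. So \eqref{vaneqn} implies that $e$ fixes $f_\cG$ under each action $m_k$. This says that $f_\cG\in\Pi_r$.

It remains to decompose $\Pi_r$. Label the irreducible unipotent representations $U_\lambda$ so that $U_{(1^N)}$ is trivial. If $P_J$ is the standard parabolic subgroup of type $J$, the $P_J(\F_q)$-invariants in $U_\lambda$ have dimension $k_{\lambda,J}$.

The stabilizer $H'$ in $H$ of a point of $G/P_J$ is connected. Indeed, $H'$ and its identity component have the same open orbit in the fibre of $\cB\to G/P_J$, and stabilizers of flags are connected. By Lang's theorem, $\dim\Pi_0^{P_J(\F_q)}$ is thus the number of $H$-orbits on $G/P_J$. This is the number of orbits $\cO\subseteq\cB$ with $J\subseteq\Des(\cO)$. By Theorem \ref{mainthm} and Lemma \ref{deslem}, it equals $\sum_\lambda c_\lambda k_{\lambda,J}$, where $c_\lambda$ is the number of components of $\fh^\perp\cap\cO_\lambda$. Hence $U_\lambda$ has multiplicity $c_\lambda$ in $\Pi_0$.

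By \cite[Theorem 13.5]{zelevinsky}, the restriction of $U_\lambda$ to the stabilizer of a nonzero vector is multiplicity-free. Its constituents are indexed by the $\theta\neq\lambda$ with $\lambda/\theta$ a horizontal strip, and the isomorphism class of a constituent determines and is determined by $\theta$. The zero vector accounts for $\theta=\lambda$. So by Frobenius reciprocity, the multiplicity of $U_\lambda$ in $U_{\lambda'}\otimes\C[\F_q^N]$ is the number of $\theta$ for which $\lambda/\theta$ and $\lambda'/\theta$ are both horizontal strips. Therefore $\Pi_r\cong\bigoplus_\gamma U_{\lambda^r}$, summed over paths, and $\dim\Pi_r^{B(\F_q)}=\sum_\gamma|\SYT(\lambda^r)|=|R_r|$.
\end{proof}

For the opposite inequality we use characteristic cycles, normalized to be effective for perverse sheaves. The support of $\CC(\cG)$ is then the singular support $\Ch(\cG)$. The formulas for smooth inverse image and proper direct image \cite[Section 9.4]{ks} give $\CC(\Theta_i\cG)=\Theta_i\CC(\cG)$, where $\Theta_i$ acts on cycles by
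\begin{equation}\label{cycleeqn}
\Theta_i[\Lambda]=\varpi_i^*\varpi_{i*}(D_i\cdot[\Lambda]).
\end{equation}
This is the form of the Weyl group action familiar from the work of Joseph and Hotta \cite{hotta}. If $i\in\Des(\Lambda)$, the right-hand side is $-2[\Lambda]$. Otherwise it is effective, and its support consists of the components of $Y_r$ contained in the union of the $i$-lines meeting $\Lambda$. Similarly, $\CC(E_j\cF)$ is obtained from $\CC(\cF)$ by replacing each component $\Lambda'$ by
\[
E_j\Lambda'=\{v_r\in V_j,\ u_r(V_j)=0,\ (v_1,u_1,\dots,v_{r-1},u_{r-1},x_{r-1},V_\bullet)\in\Lambda'\}.
\]
It follows by induction that $\Ch(\cG)\subseteq Y_r$ for all $\cG\in\cS_r$. It also follows that $\pi(\Ch(\cG))$ depends only on the cell of $\cG$, because $\pi$ is constant on $i$-lines.

For subsets of $[N]$, write $I'\leq I$ if either $|I'|<|I|$, or $|I'|=|I|$ and $|I'\cap[m]|\geq|I\cap[m]|$ for all $m$. By semicontinuity, points in the closure of $Y_r^I$ have jump set at most $I$. Order the components of $Y_0$ by inclusion of orbit closures. Order the components $\Lambda(I,\Lambda')$ of $Y_r$ lexicographically, first by $I$ and then by $\Lambda'$.

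\begin{prop}\label{lowerprop}
For each component $\Lambda$ of $Y_r$, there is $\cG_\Lambda\in\cS_r$ such that $\CC(\cG_\Lambda)-[\Lambda]$ is a combination of components smaller than $\Lambda$.
\end{prop}
\begin{proof}
For $r=0$, take the intersection cohomology complex. Now let $\Lambda=\Lambda(I,\Lambda')$ with $|I|=j$. We use induction on $r$, and then on $I$.

Suppose $I=[j]$. If a component $\Lambda''$ of $Y_{r-1}$ meets $U_j$, then $E_j\Lambda''=\Lambda([j],\Lambda'')$. If it does not, then $\dim W<j$ everywhere on $E_j\Lambda''$. So $E_j\cG_{\Lambda'}$ has the required property.

Otherwise, choose $i\notin I$ with $i+1\in I$. Put $I^-=s_iI<I$, $\Lambda^-=\Lambda(I^-,\Lambda')$ and $\cG=\cG_{\Lambda^-}$. By Proposition \ref{firstprop}, $i\notin\Des(\Lambda^-)$. Hence $i\notin\Des(\cG)$, and $\Theta_i\cG$ is perverse. It suffices to show that its characteristic cycle is $[\Lambda]$ plus smaller terms, for then the same is true of one of its summands.

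Let $\Lambda_1=\Lambda(I_1,\Lambda'_1)$ occur in $\CC(\cG)$, and let $\Lambda_2=\Lambda(I_2,\Lambda'_2)$ occur in $\Theta_i[\Lambda_1]$. A general point $\xi_2\in\Lambda_2$ lies on an $i$-line through some $\xi_1\in\Lambda_1$. The jump set $I_0$ of $\xi_1$ satisfies $I_0\leq I_1\leq I^-$, and $I_2$ is either $I_0$ or $s_iI_0$. It follows that $I_2\leq I$, with equality only if $I_0=I_1=I^-$. In that case $\xi_1$ and $\xi_2$ induce the same flags on $W$ and $V/W$. Hence $\rho_{I^-}(\xi_1)=\rho_I(\xi_2)$, and $\Lambda'_2=\Lambda'_1\leq\Lambda'$. Thus $\Lambda_2\leq\Lambda$, and equality requires $\Lambda_1=\Lambda^-$.

It remains to see that $[\Lambda]$ has coefficient $1$ in $\Theta_i[\Lambda^-]$. A general point of $\Lambda$ lies in $D_i$, and its $i$-line meets $\Lambda^-$ exactly once, at the flag with $V_i=V_{i-1}+(W\cap V_{i+1})$. Indeed, that point has jump set $I^-$ and the same image in $\Lambda'$, while all other points of the line have jump set $I$. Near that point of $\Lambda^-$, the divisor $D_i$ is cut out by the $(i,i+1)$ entry of \eqref{fibreeqn}. This is a nonconstant affine-linear function on each of the affine spaces in Proposition \ref{rhoprop}. So the intersection multiplicity and the degree of $\varpi_i$ in \eqref{cycleeqn} are both $1$.
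\end{proof}

\begin{thm}\label{cellthm}
Let $H$ be spherical with connected stabilizers on $\cB$, and let $r\geq0$.
\begin{enumerate}
\item The sheaf $\cG_\Lambda$ is unique, and $\Lambda\mapsto\cG_\Lambda$ is a bijection from the set of components of $Y_r$ to $\cS_r$. The map $\CC$ is an isomorphism from $M_r|_{\sv=-1}$ to the free abelian group on the components.
\item The sheaf $\cG^{\gamma,T}$ attached to $\Lambda^{\gamma,T}$ has descent set $\Des(T)$.
\item The sheaves $\cG^{\gamma,T}$ and $\cG^{\gamma',T'}$ lie in the same cell if and only if $\gamma=\gamma'$.
\item The cell module of $\gamma$ specializes at $\sv=-1$ to the irreducible representation of $S_N$ labelled by $\lambda^r$. In particular it is irreducible over $\mathbb Q(\sv)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition \ref{lowerprop}, sheaves attached to different components are different. By Proposition \ref{upperprop} there is room for only one for each component, and for no others. The matrix of $\CC$ is unitriangular. We now extend scalars to $\mathbb Q$ and identify the two spaces by $\CC$.

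(2) Let $A_i$ be the image of $\Theta_i$, which is its $(-2)$-eigenspace. The sheaves with descent $i$ form a basis of $A_i$, and so do the components with descent $i$. These sets therefore have the same size. Since $\Des(\cG_\Lambda)\subseteq\Des(\Lambda)$ for every $\Lambda$, equality holds. Now apply Lemma \ref{deslem}.

(3) We compare the star operations of \cite{kl} for the two bases. Let $|i-k|=1$. The braid relation reads
\[
\Theta_i\Theta_k\Theta_i-\Theta_i=\Theta_k\Theta_i\Theta_k-\Theta_k,
\]
so this operator has image in $A_i\cap A_k$. Hence $\Theta_k$ and $\Theta_i$ induce mutually inverse maps between $A_i/(A_i\cap A_k)$ and $A_k/(A_i\cap A_k)$. The first of these spaces has a basis of sheaves and a basis of components, both indexed by the $\Lambda$ having $i$ but not $k$ as a descent; likewise for the second. In either kind of basis, the two maps have nonnegative integer matrices, which must therefore be permutation matrices. The changes of basis are unitriangular, so the two permutations coincide by uniqueness in the Bruhat decomposition. Thus, if $\Lambda$ has descent $i$ but not $k$, and $\Lambda^*$ has descent $k$ but not $i$ and occurs in $\Theta_k[\Lambda]$, then $\cG_\Lambda$ and $\cG_{\Lambda^*}$ lie in the same cell.

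Any two tableaux of the same shape are joined by elementary dual equivalences \cite{haiman}. Each of these relates tableaux $T$ and $T^*=s_kT$ such that, for some $i=k\pm1$, $T$ has descent $i$ but not $k$, and $T^*$ has descent $k$ but not $i$. By Lemma \ref{deslem}, $\Lambda^{\gamma,T^*}$ occurs in $\Theta_k[\Lambda^{\gamma,T}]$. So for fixed $\gamma$, all the $\cG^{\gamma,T}$ lie in one cell.

Conversely, suppose that paths $\gamma$ and $\gamma'$, ending at $\lambda$ and $\lambda'$, give the same cell. Then $Z^{\gamma'}\subseteq\pi(\Ch(\cG^{\gamma,T_\lambda}))$. So $Z^{\gamma'}\subseteq\overline{Z^{\gamma''}}$ for some component $\Lambda^{\gamma'',T''}$ of $\Ch(\cG^{\gamma,T_\lambda})$. Let $\lambda''$ be the shape of $T''$. By (2) we have $\Des(T_\lambda)\subseteq\Des(T'')$, so $\lambda'\leq\lambda''\leq\lambda$ by \eqref{kostkaeqn}. By symmetry the three partitions are equal. Then $\gamma''=\gamma'$ by \eqref{zdimeqn}, and $T''=T_\lambda$ by \eqref{kostkaeqn}. Proposition \ref{lowerprop} now gives $\Lambda^{\gamma',T_\lambda}\leq\Lambda^{\gamma,T_\lambda}$. By symmetry again, $\gamma=\gamma'$.

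(4) In the specialized cell module, the subspace on which $s_i=-1$ for all $i\in J$ is spanned by the $\cG^{\gamma,T}$ with $J\subseteq\Des(T)$. It has dimension $k_{\lambda^r,J}$. The irreducible representation labelled by $\lambda^r$ has the same dimensions, and by \eqref{kostkaeqn} they determine a representation.
\end{proof}

Take $H=K$ and $r=1$. Stabilizers on $X_1$ are connected \cite[Proposition 2.4]{ht}, so by counting, $\cS_1$ consists of the intersection cohomology complexes of all the orbit closures. Sending $\Lambda$ to the conormal variety of the support of $\cG_\Lambda$ is then a permutation of a finite poset which moves every element weakly down, hence the identity. So in this case Theorem \ref{cellthm} gives the descent sets, the partition into cells and the cell modules predicted in \cite[Conjecture 4.1]{ht}.

Three questions are not settled here. We have not determined the partial order on the set of cells, about which \cite[Conjecture 4.1(3)]{ht} makes a further assertion. We have not given equations for the image in $X_r$ of the component labelled by $(\cO,I_1,\dots,I_r)$; for $H=K$ and $r=1$ this would translate our labels into the orbit labels of \cite{ht}. Finally, the results of Sections 2 and 3 hold for all spherical subgroups, but Theorem \ref{cellthm} assumes connected stabilizers. Without that assumption, the simple equivariant perverse sheaves outnumber the components already when $r=0$.

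\end{document}
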